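\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of ergodicity for damping Hamiltonian dynamics]
{A short proof of exponential ergodicity for damping Hamiltonian dynamics
with state-dependent collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and Wang proved that a damping Hamiltonian dynamics whose velocity is
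resampled at a state-dependent rate is exponentially ergodic in a
Wasserstein-type distance. We give a short, self-contained proof that needs no
coupling process. Without collisions the dynamics approaches its rest point,
and after two collisions its law depends continuously in total variation on the
starting point. Harris' argument then applies. The proof gives convergence in
the stronger weighted total variation norm, for a measurable jump rate bounded
between two positive constants and any jump density compatible with the
Lyapunov condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A piecewise deterministic Markov process (PDMP), in the sense of Davis
\cite{Davis}, follows a flow and jumps at random times. We study the PDMP
$Y_t=(X_t,V_t)$ on $\R^{2d}$ with generator
\begin{equation}\label{gen}
\begin{split}
(\mathscr Lf)(x,v)&=\langle\nabla_xf(x,v),v\rangle
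-\langle\nabla_vf(x,v),\gamma v+\nabla U(x)\rangle\\
&\quad+J(x,v)\int_{\R^d}\big(f(x,u)-f(x,v)\big)\varphi(u)\,\dd u,
\end{split}
\end{equation}
where $\gamma>0$, $U\in C^2(\R^d)$ and $\varphi$ is a probability density on
$\R^d$. The process moves along the vector field
\[
\Xi(x,v):=(v,-\gamma v-\nabla U(x)).
\]
At rate $J(Y_t)$ it undergoes a \emph{collision}, which keeps the position and
replaces the velocity by an independent sample from $\varphi$. The case of no
friction, constant $J$ and Gaussian $\varphi$ is randomized Hamiltonian Monte
Carlo \cite{BS}, or the one-particle Andersen dynamics \cite{BE,EL}. For
$\gamma>0$ and state-dependent $J$, exponential ergodicity was established by
Bao and Wang \cite{BW}. Our aim is a simpler proof of their theorem.

\subsection{Main result}
We make three assumptions.
\begin{itemize}
\item[$(\mathbf H)$] \emph{There are $\beta\in(0,\gamma^2/4]$ and
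$K\in[0,\beta)$ such that}
\[
|\nabla U(x)-\nabla U(x')-\beta(x-x')|\le K|x-x'|,\qquad x,x'\in\R^d.
\]
\item[$(\mathbf A)$] \emph{$J$ is measurable, and $\lambda_1\le J\le\lambda_2$
for some constants $\lambda_1,\lambda_2>0$.}
\item[$(\mathbf B)$] \emph{There are a $C^1$-function
$\W:\R^{2d}\to[1,\infty)$ and constants $c_0,C_0>0$ such that $\W(y)\to\infty$
as $|y|\to\infty$, and $\mathscr L\W\le-c_0\W+C_0$.}
\end{itemize}

Let $P_t(y,\cdot)$ be the law of $Y_t$ when $Y_0=y$. For $y=(x,v)$ and
$y'=(x',v')$, put
\[
\Phi(y,y'):=\big((|x-x'|+|v-v'|)\wedge1\big)\big(\W(y)+\W(y')\big).
\]
Let $W_\Phi(\nu,\nu')$ be the infimum of $\int\Phi\,\dd\Pi$ over all couplings
$\Pi$ of $\nu$ and $\nu'$. Let $\mathscr P_\Phi$ be the set of probability
measures $\nu$ with $\int\Phi(y,0)\,\nu(\dd y)<\infty$. As $\W$ is locally
bounded, this condition is equivalent to $\nu(\W)<\infty$. For a signed measure
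$\eta$ and a function $G\ge1$, we write $\|\eta\|_G:=\int G\,\dd|\eta|$. We
omit the subscript when $G=1$, so that two probability measures are at distance
at most $2$.

\begin{theorem}\label{main}
Under $(\mathbf H)$, $(\mathbf A)$ and $(\mathbf B)$, the process has a unique
invariant probability measure $\mu$, and $\mu\in\mathscr P_\Phi$. There are
constants $C,\lambda^*>0$ such that, for all $\nu\in\mathscr P_\Phi$ and
$t\ge0$,
\begin{equation}\label{conv}
W_\Phi(\nu P_t,\mu)\le\|\nu P_t-\mu\|_{\W}
\le C\e^{-\lambda^*t}\|\nu-\mu\|_{\W}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{BW}. Indeed, Assumption $(\mathbf H_0)$ there,
together with the solvability of $\beta\ge4K_{\beta,U}$ in $(0,\gamma^2/4]$,
gives $(\mathbf H)$ with $K\le\beta/4$. Assumption $(\mathbf A_1)$ there
implies $(\mathbf A)$, and $(\mathbf B_1)$ is $(\mathbf B)$. The estimate
asserted there, $W_\Phi(\nu P_t,\mu)\le C(\mu,\nu)\e^{-\lambda^*t}$, follows
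from \eqref{conv} with $C(\mu,\nu)=C\,(\mu(\W)+\nu(\W))$.

The method also removes the upper and lower bounds imposed on $\theta$ in
\cite[Example 1.2]{BW}.

\begin{example}\label{ex}
Assume $(\mathbf A)$, and let $U(x)=\theta|x|^2$ with any $\theta>0$. Suppose
that $\varphi>0$ almost everywhere and $\int|u|^k\varphi(u)\,\dd u<\infty$ for
some $k\in(0,2]$. Then the conclusion of Theorem \ref{main} is valid with the
weight $(1+|x|^2+|v|^2)^{k/2}$.
\end{example}

\subsection{Comments}
The proof in \cite{BW}, which builds on \cite{BW22,BE}, constructs a coupling
process with four kinds of jumps. It applies the generator of this process to
the product of a concave function of a twisted distance and a Lyapunov weight,
and tunes five parameters to obtain a contraction in each of three regions.
Our argument compares with it as follows.
\begin{itemize}
\item[(i)] We never compare the jump rates at two different states. The rate
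enters the overlap estimate only through lower bounds on the likelihood of
paths with no collision or with two collisions. Its dependence on the state
therefore costs nothing.
\item[(ii)] Several hypotheses of \cite{BW} are not used: the Lipschitz
continuity of $J$, the radial symmetry of $\varphi$, the bounds $(\mathbf A_2)$
on the overlap of $\varphi$ with its translates, and the moment bounds
$(\mathbf B_2)$.
\item[(iii)] The proof in \cite{BW} yields two things beyond the statement of
the theorem: a formula for $\lambda^*$, and a prefactor proportional to
$W_\Phi(\nu,\mu)$. We do not recover these. Our rate depends on a modulus of
continuity that we do not estimate.
\end{itemize}

The ideas we use are known. Harris' theorem was applied to randomized
Hamiltonian Monte Carlo in \cite{BS}. The closest argument to ours is that of
Ca\~nizo, Cao, Evans and Yolda\c s \cite{CCEY}, who obtain a minorization for
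the linear BGK equation from the two-collision term of Duhamel's formula. That
equation has no friction and a constant rate, and they use a pointwise lower
bound on the Gaussian density. No such bound is assumed in \cite{BW}. We replace
it by first approaching a distinguished point and then using regularity near
that point. This scheme appears in \cite{MSH} for diffusions, in
\cite{BHS,BLMZ} for randomly switched flows, and in \cite{NR} for additive
Poisson noise. Lemma \ref{cont} is an elementary case of the convergence in
variation of image measures (see \cite[Chapter 9]{Bog}). Section \ref{S3}
follows the proof of Harris' theorem by Hairer and Mattingly \cite{HM}, and is
written out so that no ergodic theorem has to be quoted. Our contribution is to
show that these tools suffice for \eqref{gen}.

\medskip

Section \ref{S2} shows that the transition probabilities overlap uniformly on
compact sets, and Section \ref{S3} deduces Theorem \ref{main}. Section
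\ref{S4}, which is not needed for the theorem, justifies Example \ref{ex}.

\section{Overlap of the transition probabilities}\label{S2}

By $(\mathbf H)$, the $C^1$ vector field $\Xi$ is globally Lipschitz. It thus
generates a flow $S_t(y)=(x_t(y),v_t(y))$ of $C^1$-diffeomorphisms of
$\R^{2d}$. Since $J\le\lambda_2$, the process has finitely many collisions in
bounded time intervals and does not explode.

\begin{lemma}\label{flow}
There is $y_*\in\R^{2d}$ such that $S_t(y)\to y_*$ as $t\to\infty$, uniformly
for $y$ in compact sets.
\end{lemma}

\begin{proof}
Put $\alpha:=\gamma/2$ and $g(x):=x-\alpha^{-2}\nabla U(x)$. As
$\beta\le\alpha^2$, Assumption $(\mathbf H)$ shows that $g$ is Lipschitz with
constant $\ell:=1-\beta/\alpha^2+K/\alpha^2<1$. Let $x_*$ be its fixed point.
The variables $z:=x_t-x_*$ and $q:=z+v_t/\alpha$ satisfy
\[
\dot z=\alpha(q-z),\qquad \dot q=\alpha\big(g(x_t)-g(x_*)-q\big).
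\]
Hence
\[
\frac{\dd}{\dd t}\big(|z|^2+|q|^2\big)
\le2\alpha\big((1+\ell)|z||q|-|z|^2-|q|^2\big)
\le-\alpha(1-\ell)\big(|z|^2+|q|^2\big),
\]
and the claim holds with $y_*=(x_*,0)$.
\end{proof}

Let $L$ be the Lipschitz constant of $\Xi$, and fix $\tau>0$ with
$\e^{L\tau}\le3/2$. Denote by $m_t(x)$ the law of the position $x_t(x,\xi)$,
where the initial velocity $\xi$ has density $\varphi$.

\begin{lemma}\label{cont}
For each $t\in(0,\tau]$, the map $x\mapsto m_t(x)$ is continuous in total
variation.
\end{lemma}

\begin{proof}
Gronwall's inequality gives $\|DS_s-I\|_{\rm op}\le\e^{Ls}-1\le1/2$ for
$0\le s\le\tau$. Since $x_t(x,u)=x+\int_0^tv_s(x,u)\,\dd s$, it follows that
\[
\|t^{-1}D_ux_t(x,u)-I\|_{\rm op}\le1/2,\qquad x,u\in\R^d.
\]
So $u\mapsto t^{-1}x_t(x,u)$ is the identity plus a contraction, and is
therefore a bijection of $\R^d$ with invertible differential. By the implicit
function theorem, the solution $u=h(x,z)$ of $x_t(x,u)=z$ is $C^1$ in $(x,z)$.
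The measure $m_t(x)$ has density
\begin{equation}\label{dens}
z\mapsto\varphi(h(x,z))\,|\det D_zh(x,z)|.
\end{equation}
If $\varphi$ is continuous, then \eqref{dens} is continuous in $x$ for each
$z$, and Scheff\'e's lemma gives the claim. In general, approximate $\varphi$
in $L^1$ by continuous probability densities $\varphi_n$. Replacing $\varphi$
by $\varphi_n$ changes $m_t(x)$ by at most $\|\varphi-\varphi_n\|_{L^1}$ in
total variation. Thus $m_t$ is a uniform limit of continuous maps.
\end{proof}

\begin{proposition}\label{overlap}
Let $\Gamma\subset\R^{2d}$ be compact. For every sufficiently large $t$ there
is $p\in(0,1)$ such that
\[
\|P_t(y,\cdot)-P_t(y',\cdot)\|\le2-p,\qquad y,y'\in\Gamma.
\]
\end{proposition}

\begin{proof}
For $0<r<s<\tau$, consider the path that starts at $y$, follows the flow, and
has its velocity replaced at times $r$ and $s$ by independent samples from
$\varphi$. Let $Q_{r,s}(y,\cdot)$ be its law at time $\tau$. This law is the
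image of $m_{s-r}(x_r(y))\otimes\varphi(u)\,\dd u$ under $S_{\tau-s}$. By Lemma
\ref{cont}, it is continuous in $y$ in total variation. By dominated
convergence, so is the probability kernel
\[
Q(y,\cdot):=\frac2{\tau^2}\int_0^\tau\!\!\int_0^sQ_{r,s}(y,\cdot)\,\dd r\,\dd s.
\]

Now consider the process itself. On the event that exactly two collisions occur
in $[0,\tau]$, their times $r<s$ and the new velocities $u,u'$ have the joint
sub-probability density
\[
J(y_{r-})J(y_{s-})\exp\Big(-\int_0^\tau J(y_a)\,\dd a\Big)\varphi(u)\varphi(u')
\ge\lambda_1^2\e^{-\lambda_2\tau}\varphi(u)\varphi(u'),
\]
where $(y_a)$ is the path determined by $y,r,s,u,u'$. Hence
$P_\tau\ge\frac12(\lambda_1\tau)^2\e^{-\lambda_2\tau}Q$. For $t\ge\tau$, the
probability of no collision in $[0,t-\tau]$ is at least
$\e^{-\lambda_2(t-\tau)}$. The Markov property then gives
\begin{equation}\label{minor}
P_t(y,\cdot)\ge p\,Q(S_{t-\tau}(y),\cdot),\qquad
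p:=\tfrac12(\lambda_1\tau)^2\e^{-\lambda_2t}\in(0,1).
\end{equation}

By Lemma \ref{flow} and the continuity of $Q$ at $y_*$, for all large $t$ we
have
\[
\|Q(S_{t-\tau}(y),\cdot)-Q(S_{t-\tau}(y'),\cdot)\|\le1,\qquad y,y'\in\Gamma.
\]
The two sides of the inequality in \eqref{minor} differ by a positive measure
of mass $1-p$. Therefore $\|P_t(y,\cdot)-P_t(y',\cdot)\|\le p+2(1-p)=2-p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

Put $b:=C_0/c_0$. We first record the integrated form of $(\mathbf B)$:
\begin{equation}\label{drift}
P_t\W\le\e^{-c_0t}\W+b,\qquad t\ge0.
\end{equation}
Indeed, $(\mathbf B)$ and $J\ge\lambda_1$ show that
$\int\W(x,u)\varphi(u)\,\dd u$ is locally bounded in $x$. So Dynkin's formula
applies up to the exit time $\zeta_n$ from the ball of radius $n$, and gives
\[
\E_y\big[\e^{c_0(t\wedge\zeta_n)}\W(Y_{t\wedge\zeta_n})\big]
\le\W(y)+b(\e^{c_0t}-1).
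\]
As $\zeta_n\to\infty$, Fatou's lemma yields \eqref{drift}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: contraction at a fixed time.} Apply Proposition \ref{overlap} to
the compact set $\Gamma=\{\W\le16b\}$, at a time $T$ so large that also
$\e^{-c_0T}\le1/2$. With the resulting $p$, set
\[
\eps:=\frac p{4b},\qquad G:=1+\eps\W,\qquad\rho:=1-\frac p4.
\]
Let $y,y'\in\R^{2d}$ and $w:=\W(y)+\W(y')$. Then
\[
\|P_T(y,\cdot)-P_T(y',\cdot)\|\le2-p+\eps w/4,
\]
because either $w\le16b$ and so $y,y'\in\Gamma$, or else $\eps w/4>p$. By
\eqref{drift},
\[
\eps\|P_T(y,\cdot)-P_T(y',\cdot)\|_{\W}\le\eps(w/2+2b)=\eps w/2+p/2.
\]
Adding the two bounds, we obtain
\begin{equation}\label{point}
\|P_T(y,\cdot)-P_T(y',\cdot)\|_G\le2-p/2+3\eps w/4\le\rho\big(G(y)+G(y')\big).
\end{equation}
For distinct $\nu,\nu'\in\mathscr P_\Phi$, write the Jordan decomposition as
\begin{equation}\label{jordan}
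\nu-\nu'=a(\sigma-\sigma'),
\end{equation}
where $a>0$ and $\sigma,\sigma'$ are mutually singular probability measures.
Integrating \eqref{point} against $a\,\sigma\otimes\sigma'$ gives
\[
\|\nu P_T-\nu'P_T\|_G\le\rho\,a\big(\sigma(G)+\sigma'(G)\big)
=\rho\|\nu-\nu'\|_G.
\]

\emph{Step 2: the invariant measure and the rate.} The set $\mathscr P_\Phi$ is
closed in the Banach space of signed measures with norm $\|\cdot\|_G$, and
every $P_t$ preserves it by \eqref{drift}. So $P_T$ has exactly one fixed point
$\mu$ in $\mathscr P_\Phi$. Each $\mu P_t$ is also such a fixed point, whence
$\mu P_t=\mu$.

By \eqref{drift}, $\|\eta P_s\|_{\W}\le(1+b)\|\eta\|_{\W}$ for all signed
measures $\eta$ and all $s\ge0$. Moreover, $\eps\W\le G\le(1+\eps)\W$. Hence
\[
\|\nu P_t-\mu\|_{\W}
\le(1+b)(1+\eps^{-1})\rho^{\lfloor t/T\rfloor}\|\nu-\mu\|_{\W}.
\]
This is the second inequality in \eqref{conv}, with
$\lambda^*=T^{-1}\log(1/\rho)$. In particular, $P_t(y,A)\to\mu(A)$ for every
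$y$ and every Borel set $A$. If $\mu'$ is any invariant probability measure,
dominated convergence gives $\mu'(A)=\int P_t(y,A)\,\mu'(\dd y)\to\mu(A)$. Thus
$\mu'=\mu$.

\emph{Step 3: comparison of the distances.} In the notation of \eqref{jordan},
couple $\nu$ and $\nu'$ by placing $\nu\wedge\nu'$ on the diagonal and adding
$a\,\sigma\otimes\sigma'$. Since $\Phi$ vanishes on the diagonal and
$\Phi(y,y')\le\W(y)+\W(y')$,
\[
W_\Phi(\nu,\nu')\le a\big(\sigma(\W)+\sigma'(\W)\big)=\|\nu-\nu'\|_{\W}.
\]
This gives the first inequality in \eqref{conv}.
\end{proof}

\section{Sufficient conditions and Example \ref{ex}}\label{S4}

Apart from the Lipschitz continuity of $\nabla U$, Assumption $(\mathbf H)$ was
used only in Lemma \ref{flow}. That lemma is not needed when $\varphi$ is
positive.

\begin{proposition}\label{pos}
If $\varphi>0$ almost everywhere, then Theorem \ref{main} remains true when
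$(\mathbf H)$ is replaced by the global Lipschitz continuity of $\nabla U$.
\end{proposition}

\begin{proof}
It suffices to prove Proposition \ref{overlap}. The density \eqref{dens} is
positive almost everywhere, and $S_{\tau-s}$ is a diffeomorphism. So every
$Q(y,\cdot)$ is equivalent to Lebesgue measure, and
$\|Q(y,\cdot)-Q(y',\cdot)\|<2$ for all $y,y'$. Fix $t\ge\tau$. By continuity,
there is $\kappa\in(0,1)$ such that this norm is at most $2-\kappa$ for $y,y'$
in the compact set $S_{t-\tau}(\Gamma)$. Now \eqref{minor} gives
$\|P_t(y,\cdot)-P_t(y',\cdot)\|\le2-p\kappa$ for $y,y'\in\Gamma$.
\end{proof}

To check $(\mathbf B)$ we use, as in \cite[Section 4]{BW}, a power of the
energy with a cross term. Here the cross term is taken small.

\begin{proposition}\label{lyap}
Assume $(\mathbf A)$. Let $U(x)=\theta|x|^2$ with $\theta>0$, and let
$\int|u|^k\varphi(u)\,\dd u<\infty$ for some $k\in(0,2]$. For all small
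$\delta>0$, Assumption $(\mathbf B)$ holds with $\W=\W_0^{k/2}$, where
\[
\W_0(x,v):=1+2\theta|x|^2+|v|^2+\delta\langle x,v\rangle.
\]
\end{proposition}

\begin{proof}
For small $\delta$, the function $\W_0-1$ is comparable to $|x|^2+|v|^2$. The
subadditivity and the concavity of $s\mapsto s^{k/2}$ give, respectively,
\begin{align*}
\W(x,u)-\W(x,0)&\le|u|^k+(\delta|x||u|)^{k/2},\\
\W(x,0)-\W(x,v)&\le-\tfrac k2\W_0(x,v)^{k/2-1}
\big(|v|^2+\delta\langle x,v\rangle\big).
\end{align*}
Inserting these bounds in \eqref{gen}, we find a constant $C_1$ such that
\[
\mathscr L\W\le-\tfrac k2\W_0^{k/2-1}
\big(2\theta\delta|x|^2-\delta(\gamma+\lambda_2)|x||v|+(2\gamma-\delta)|v|^2\big)
+C_1(1+|x|^{k/2}).
\]
The quadratic form in brackets is positive definite once
$\delta(\gamma+\lambda_2)^2<8\theta(2\gamma-\delta)$. Then
$\mathscr L\W\le-c\W+C_2\W^{1/2}$ for some $c,C_2>0$, and Young's inequality
gives $(\mathbf B)$.
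\end{proof}

The function $\W$ in Proposition \ref{lyap} is comparable to
$(1+|x|^2+|v|^2)^{k/2}$. Example \ref{ex} therefore follows from Propositions
\ref{pos} and \ref{lyap}.

\begin{thebibliography}{99}

\bibitem{BW22} J. Bao and J. Wang, Coupling approach for exponential ergodicity
of stochastic Hamiltonian systems with L\'evy noises, \emph{Stochastic Process.
Appl.} \textbf{146} (2022), 114--142.

\bibitem{BW} J. Bao and J. Wang, Exponential ergodicity for damping Hamiltonian
dynamics with state-dependent and non-local collisions, \emph{Bernoulli}
\textbf{29} (2023), no.~3. Numbering refers to arXiv:2204.01372.

\bibitem{BHS} M. Bena\"im, T. Hurth and E. Strickler, A user-friendly condition
for exponential ergodicity in randomly switched environments, \emph{Electron.
Commun. Probab.} \textbf{23} (2018); arXiv:1803.03456.

\bibitem{BLMZ} M. Bena\"im, S. Le Borgne, F. Malrieu and P.-A. Zitt,
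Qualitative properties of certain piecewise deterministic Markov processes,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{51} (2015),
1040--1075.

\bibitem{Bog} V. I. Bogachev, \emph{Differentiable Measures and the Malliavin
Calculus}, American Mathematical Society, Providence, 2010.

\bibitem{BE} N. Bou-Rabee and A. Eberle, Couplings for Andersen dynamics,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58} (2022), 916--944.

\bibitem{BS} N. Bou-Rabee and J. M. Sanz-Serna, Randomized Hamiltonian Monte
Carlo, \emph{Ann. Appl. Probab.} \textbf{27} (2017), 2159--2194.

\bibitem{CCEY} J. A. Ca\~nizo, C. Cao, J. Evans and H. Yolda\c s,
Hypocoercivity of linear kinetic equations via Harris's Theorem, \emph{Kinet.
Relat. Models} \textbf{13} (2020), 97--128.

\bibitem{Davis} M. H. A. Davis, Piecewise-deterministic Markov processes: a
general class of non-diffusion stochastic models, \emph{J. Roy. Statist. Soc.
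Ser. B} \textbf{46} (1984), 353--388.

\bibitem{EL} W. E and D. Li, The Andersen thermostat in molecular dynamics,
\emph{Comm. Pure Appl. Math.} \textbf{61} (2008), 96--136.

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic
theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random
Fields and Applications VI}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

\bibitem{MSH} J. C. Mattingly, A. M. Stuart and D. J. Higham, Ergodicity for
SDEs and approximations: locally Lipschitz vector fields and degenerate noise,
\emph{Stochastic Process. Appl.} \textbf{101} (2002), 185--232.

\bibitem{NR} V. Nersesyan and R. Raqu\'epas, Exponential mixing under
controllability conditions for SDEs driven by a degenerate Poisson noise,
\emph{Stochastic Process. Appl.} \textbf{138} (2021); arXiv:1903.08089.

\end{thebibliography}

\end{document}
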